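\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\ep}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\IT}{\mathbb T}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bA}{\mathbf A}
\newcommand{\bM}{\mathbf M}
\newcommand{\bU}{\mathbf U}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Plo}{\Pi_{\rm low}}
\newcommand{\Pin}{\Pi_{\rm in}}
\newcommand{\Pout}{\Pi_{\rm out}}
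\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Relaxation down to the Planck scale]{Relaxation time of quantized Anosov maps down to the Planck scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the relaxation time $\tau_q$ of a quantized Anosov map of $\IT^{2d}$ under noise of strength $\ep$. Fannjiang, Nonnenmacher and Wo{\l}owski proved that it has the same order $\ln(\ep^{-1})$ as the classical time $\tau_c$ when $\hbar<\ep^E$, with a large exponent $E$ depending on the map. We prove this, in every dimension, under the condition $\hbar\le c\,\ep$, which is optimal up to the constant $c$.

On the two-dimensional torus we show that $\tau_q/\tau_c\to1$ in this whole range, and we compute the prefactor of the logarithm. This finer correspondence is false for $d\ge3$: we construct Anosov maps which relax faster than their classical limit, by a fixed factor, whenever $\hbar\sim\ep^\beta$ with $1<\beta<3/2$.
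\end{abstract}

\maketitle

\section{Introduction}

A conservative system perturbed by noise of strength $\ep$ eventually forgets its initial state. Its \emph{relaxation time} is the number of steps after which every fluctuation has lost a fixed fraction of its $L^2$ norm. For a volume-preserving Anosov map of the torus this time, $\tau_c(\ep)$, is of order $\ln(\ep^{-1})$ \cite{FW,FNWc}. More recent work on the classical problem includes \cite{FI,ILN,ELM}.

The quantum relaxation time $\tau_q(\ep,N)$, where $N=(2\pi\hbar)^{-1}$, was introduced by Fannjiang, Nonnenmacher and Wo{\l}owski \cite{FNW}. Their main result \cite[Theorem 2]{FNW} says that for a smooth Anosov map and compactly supported noise, $\tau_q$ is of order $\ln(\ep^{-1})$ provided $N>\ep^{-E}$. The exponent $E$ depends on the map and is at least $2d+3$. For linear maps and Gaussian noise they proved much more, namely that $\tau_q/\tau_c\to1$ once $\ep N$ exceeds a constant. They left two questions open for nonlinear maps. The first is the size of $\tau_q$ in the ``crossover range'' $\ep^{-1}\ll N\le\ep^{-E}$. The second is to find an explicit r\'egime in which $\tau_q/\tau_c\to1$.

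The closest later results concern Lindblad equations on $\IR^{2d}$. Hern\'andez, Ranard and Riedel \cite{HRR1}, Galkowski and Zworski \cite{GZ} and Li \cite{Li} showed that quantum and classical evolutions stay close for long times if the diffusion constant is much larger than $\hbar^{4/3}$; see \cite{Sm} for degenerate noise. In the present notation this condition reads $N\gg\ep^{-3/2}$. An example with a time-dependent Hamiltonian \cite{HRR2} shows that the two evolutions can separate below that threshold. A direct comparison of evolutions therefore cannot be expected to cover the crossover range.

In this paper we answer the first question completely. Theorem~\ref{t:order} shows that $\tau_q$ is of order $\ln(\ep^{-1})$ as soon as $\ep N\ge M$, for every quantizable Anosov map and every noise kernel in the Schwartz class. The constants in front of the logarithm are explicit expansion rates. The theorem also lowers the exponent needed for the coarse-grained relaxation time. Section~\ref{s:quantum} treats the remaining range $\ep N\le M$ for Gaussian noise, and shows that the logarithmic law can fail however slowly $\ep N$ tends to zero.

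The answer to the second question depends on the dimension. On $\IT^2$, Theorem~\ref{t:exact} gives $\tau_q/\tau_c\to1$ in the whole range $\ep N\ge M$. It is natural to conjecture the same in every dimension, and Theorem~\ref{t:counter} disproves this. For $d\ge3$ it provides Anosov maps for which $\tau_q/\tau_c$ is at most about $2\beta/3$ when $N\approx\ep^{-\beta}$, $1<\beta<3/2$. The case $d=2$ of the second question remains open.

For Theorems~\ref{t:order} and \ref{t:exact} we do not approximate the evolved observable. We only follow its position and its Fourier frequency, which obey the linearized classical dynamics up to frequencies of order $N$. The splitting of frequencies into cones comes from the theory of anisotropic spaces \cite{BT,FRS}. The expansion into words, sorted by their unstable Jacobian, follows \cite{An,Ri}. The counterexample uses loops of stable and unstable holonomies, as in Dolgopyat's work \cite{Do}, with a second difference suggested by Tsujii's treatment of non-smooth foliations \cite{Ts}. As in \cite{HRR2}, the exponent $3/2$ comes from the cubic term of the Moyal bracket.

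\section{Setup and notation}\label{s:setup}

We write $a\lesssim b$ if $a/b$ is bounded, $a\sim b$ if $a\lesssim b\lesssim a$, and $a\approx b$ if $a/b\to1$. We set
\[
R=\ln(\ep^{-1}).
\]
A quantity is \emph{negligible} if it is $O(\ep^\infty)$, and $\simeq$ denotes equality up to a negligible term. Limits $\ep\to0$ are uniform in $N$, within the stated range. We fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\subsection{Quantization on the torus}
We use the framework of \cite[Section 2]{FNW} and omit the Bloch angle. The algebra $\cA_N$ of $N^d\times N^d$ matrices carries the normalized trace $\tr$, the scalar product $\la A,B\ra=\tr(A^*B)$ and its norm $\|\cdot\|$. The operator norm of a matrix is $\|\cdot\|_{op}$. The Fourier modes $w_k(x)=e^{2\pi ik\wedge x}$ are quantized by unitaries $W_k$ with
\[
W_kW_l=e^{i\pi k\wedge l/N}W_{k+l},\qquad \Op(a)=\sum_{k\in\IZ^{2d}}\hat a(k)W_k .
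\]
The $W_k$ with $k\in\IZ_N^{2d}=\IZ^{2d}\cap(-N/2,N/2]^{2d}$ form an orthonormal basis. If $A=\sum a_kW_k$ in this basis, its \emph{frequencies} are the $k$ with $a_k\ne0$, and $\|A\|_s^2=\sum\la k\ra^{2s}|a_k|^2$. For $v\in N^{-1}\IZ^{2d}$ put $t_vA=W_{Nv}^*AW_{Nv}$, so that $t_v\Op(a)=\Op(a(\cdot+v))$. Finally put $D_h=2\pi iN[\Op(h),\cdot\,]$. Then
\begin{equation}\label{e:moyal}
D_hW_k=-4\pi N\sum_l\hat h(l)\sin(\pi\, l\wedge k/N)\,W_{k+l}.
\end{equation}

A \emph{symbol} is a family of functions bounded in $C^\infty(\IT^{2d})$. It is \emph{carried by} a compact set $O$ if it is $O(N^{-\infty})$, with all derivatives, outside each fixed neighbourhood of $O$. We use the following standard facts \cite{Z,FP}. They pass from periodic symbols on $\IR^{2d}$ to the torus as in \cite{BzDB}.
\begin{itemize}
\item For a symbol $a$, $\|\Op(a)\|_{op}\le C$ and $\tr\Op(a)=\int a+O(N^{-\infty})$.
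\item $\Op(a)\Op(b)=\Op(ab+N^{-1}c)$, where the symbol $c$ is carried by every set that carries $a$ or $b$. Moreover $\Op(a)^2=\Op(a^2)+O(N^{-2})$.
\item (Fefferman--Phong.) If $a\ge0$ then $\Op(a)\ge-CN^{-2}$, where $C$ depends on finitely many derivatives of $a$.
\end{itemize}

\subsection{Quantized Anosov maps}
A \emph{quantizable} map $\Phi$ is the composition of a linear map $F\in Sp(2d,\IZ)$, a translation, and the time-one map of a smooth time-dependent Hamiltonian $H$. Its quantum Koopman operator $\cU$ is the $*$-automorphism of $\cA_N$ obtained by composing $W_k\mapsto W_{F^{-1}k}$, the nearest lattice translation, and the flow of $D_H$. Egorov's theorem \cite{BzDB,BR} states that
\begin{equation}\label{e:egorov}
\cU^{\pm1}\Op(a)=\Op(a\circ\Phi^{\pm1}+N^{-1}c).
\end{equation}
Here $c$ is a symbol, carried by $\Phi^{\mp1}(O)$ if $a$ is carried by $O$. By \eqref{e:moyal}, $\|[\la k\ra^s,D_H]A\|\le C_s\|A\|_s$. Gronwall's lemma then shows that Hamiltonian flows, and hence $\cU^{\pm1}$, are bounded for each norm $\|\cdot\|_s$, uniformly in $N$.

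The next lemma, proved in Appendix~\ref{a:egorov}, describes one step of the dynamics at high frequency.

\begin{lem}\label{l:phase}
There is $C_0=C_0(\Phi)$ with the following property. Let $a$ be a symbol carried by $O$, let $c>0$, and let $k,l\in\IZ_N^{2d}$ satisfy
\[
|l-D\Phi(x)^{-1}k|\ge(c+C_0|k|/N)\,|k|\qquad\text{for all }x\in O.
\]
Then $|\la W_l,\Op(a)\,\cU W_k\ra|\le C_n(1+|k|+|l|)^{-n}$ for every $n$. The same holds for $\cU^{-1}$ and $\Phi^{-1}$. The constants are uniform over families for which \eqref{e:egorov} is uniform.
\end{lem}

From now on $\Phi$ is Anosov, and $\Psi=\Phi^{-1}$. Let $\lam$ be the largest Lyapunov exponent of $\Phi$ for Lebesgue measure, and let
\[
\lam_-=\lim_{n\to\infty}\frac1n\ln\min_{v\in E^u,\,|v|=1}|D\Phi^nv|,\qquad
\lam_+=\lim_{n\to\infty}\frac1n\ln\max_x\|D\Phi^n(x)\| .
\]
Thus $0<\lam_-\le\lam\le\lam_+$. Since $\Phi$ is symplectic, $\Psi$ has the same three rates. Exponential mixing and Egorov's theorem give $\sigma<1$ and $s_0$ such that
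\begin{equation}\label{e:mix}
\big|\la B',\cU^tB\ra-\overline{\tr B'}\tr B\big|\le C\big(\sigma^{|t|}+e^{C|t|}/N\big)\|B\|_{s_0}\|B'\|_{s_0}.
\end{equation}
This is proved for Fourier modes in \cite[Section 4.1.3]{FNW}, and the general case follows by summation.

\subsection{Quantum noise and relaxation times}
Let $g$ be an even probability density in the Schwartz class, with $g(0)>0$. \emph{Gaussian noise} means $g(x)=\pi^{-d}e^{-|x|^2}$. The noise operator $\cG$ is the average of the translations $t_v$, $v\in N^{-1}\IZ^{2d}$, with weights proportional to $g(v/\ep)$. It multiplies $W_k$ by
\[
\gamma(k)=\sum_{m\in\IZ^{2d}}\hat g(\ep k+\ep Nm)\Big/\sum_{m\in\IZ^{2d}}\hat g(\ep Nm).
\]
Put $\omega(k)=\min(1,\ep^2|k|^2)$. The difference $\gamma(k)-\hat g(\ep k)$ is even and vanishes at $0$. Hence, for $\ep N\ge1$ and $k\in\IZ_N^{2d}$,
\begin{equation}\label{e:gamma}
|\gamma(k)-\hat g(\ep k)|\le C_n(\ep N)^{-n}\omega(k),\qquad 1-\hat g(\ep k)^2\sim\omega(k).
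\end{equation}
With $\cT=\cG\cU$, the noisy and coarse-grained relaxation times are
\[
\tau_q=\min\{n:\|\cT^n\|<e^{-1}\},\qquad
\tilde\tau_q=\min\{n:\|\cG\cU^n\cG\|<e^{-1}\},
\]
where the norms are taken on traceless observables. The classical propagator $T_\ep$ and the times $\tau_c,\tilde\tau_c$ are defined in the same way on $L^2_0(\IT^{2d})$, from $f\mapsto f\circ\Phi$ and the multiplier $\hat g(\ep k)$. For fixed $\ep$ and $n$, the quantum norms converge to the classical ones as $N\to\infty$ (\cite{N}, \cite[Section 4]{FNW}).

For $\ep N\ge1$ we have $|1-\gamma(k)|\le C\ep|k|$, so Duhamel's formula gives
\begin{equation}\label{e:short}
\|\cT^jB-\cU^jB\|\le C\ep\,e^{Cj}\|B\|_1 .
\end{equation}
We shall also compare two noises uniformly in time.

\begin{lem}\label{l:compare}
Let $\cT'=\cG'\cU$, where $\cG'$ has a real multiplier $\gamma'$. Suppose that $|\gamma'|\le1$ and $|\gamma-\gamma'|^2\le\eta^2(1-\gamma^2)(1-\gamma'^2)$. Then for all $n$ and $A$,
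\[
\|\cT^nA-\cT'^nA\|\le\eta\,\big(\|A\|^2-\|\cT^nA\|^2\big)^{1/2}.
\]
\end{lem}

\begin{proof}
Put $A_t=\cU\cT^tA$ and $B_t=(\cT'^*)^{n-1-t}B$. Then
\[
\la B,(\cT^n-\cT'^n)A\ra=\sum_{t<n}\la B_t,(\cG-\cG')A_t\ra .
\]
The sum of the $\la A_t,(1-\cG^2)A_t\ra$ telescopes to $\|A\|^2-\|\cT^nA\|^2$. The sum of the $\la B_t,(1-\cG'^2)B_t\ra$ telescopes to at most $\|B\|^2$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Relaxation times in the quantum limit}\label{s:quantum}

We begin with noise below the Planck scale, which shows how far a logarithmic law can extend. The upper bound below uses Theorem~\ref{t:order}, whose proof is independent of this section. For Anosov maps it replaces the factor $N^2$ of \cite[Proposition 4]{FNW} by $\ln N$. Let
\[
F_0=\begin{pmatrix}2&1\\3&2\end{pmatrix},\qquad\lam_0=\ln(2+\sqrt3).
\]

\begin{prop}\label{p:quantum}
Let $\Phi$ be a quantizable Anosov map, let the noise be Gaussian, and let $M$ be as in Theorem~\ref{t:order}. Put $p=e^{-1/(\ep N)^2}$. For large $N$ and $\ep N\le M$,
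\[
\ln N+p^{-1}\lesssim\tau_q(\ep,N)\lesssim p^{-1}\ln N .
\]
For $\Phi=F_0$ there is a sequence $N\to\infty$ along which $\tau_q\sim p^{-1}\ln N$.
\end{prop}

\begin{proof}
The definition of $\cG$ gives $1-\gamma(k)\sim p|k|^2/N^2$ on $\IZ_N^{2d}$. Also $\gamma(k)\ge\hat g(\ep k)\ge c$ there, by \cite[Lemma 2]{FNW}. Hence $\gamma(k)\ge e^{-Cp|k|^2/N^2}$ for all $k$, and $\tau_q\gtrsim p^{-1}$. Estimate \eqref{e:short} holds with $1/N$ in place of $\ep$, which gives $\tau_q\gtrsim\ln N$.

Let $\cG'$ be the noise of strength $M/N$. By Theorem~\ref{t:order}, $\|\cT'^n\|<e^{-1}$ for some $n\lesssim\ln N$. For a traceless unit vector $A$, Lemma~\ref{l:compare} gives
\[
\|\cT^nA\|\le e^{-1}+Cp^{-1/2}(1-\|\cT^nA\|^2)^{1/2}.
\]
So $\|\cT^n\|\le1-cp$, and the upper bound follows by iteration.

For the last claim we use the short periods of \cite{BDB}. Write $F_0^m=a_mF_0-a_{m-1}I$ and take $N=a_m\sim e^{m\lam_0}$. Then $F_0^m$ is scalar modulo $N$, with determinant $1$, so $F_0^{2m}\equiv I$. For $k=(1,0)$ we have $\sum_{|t|\le m}|F_0^tk|^2\lesssim N^2$. Therefore $\|\cT^{2mj}W_k\|\ge e^{-Cpj}$ for all $j$.
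\end{proof}

Along this sequence, $\tau_q/\ln(\ep^{-1})\to\infty$ whenever $\ep N\to0$. For compactly supported noise one even has $\tau_q=\infty$ when $\ep N$ is small \cite[Proposition 4]{FNW}.

\section{Semiclassical analysis of the relaxation time}\label{s:semi}

\begin{thm}\label{t:order}
Let $\Phi$ be a quantizable $C^\infty$ Anosov diffeomorphism of $\IT^{2d}$, and let $g$ be as in Section~\ref{s:setup}.

I) There is $M=M(\Phi,g)$ such that, as $\ep\to0$, uniformly for $N\ge M\ep^{-1}$,
\[
\Big(\frac2\lam-o(1)\Big)\ln(\ep^{-1})\le\tau_q(\ep,N)\le\Big(\frac2{\lam_-}+o(1)\Big)\ln(\ep^{-1}).
\]

II) For any $E>1+\lam_+/\lam_-$, the same bounds hold for $\tilde\tau_q(\ep,N)$, uniformly for $N\ge\ep^{-E}$.
\end{thm}

\begin{thm}\label{t:exact}
Assume in addition that $d=1$. Then, uniformly for $N\ge M\ep^{-1}$,
\[
\tau_q(\ep,N)\approx\tau_c(\ep)\approx c_\Phi\ln(\ep^{-1}),\qquad c_\Phi=\max\Big(\frac2\lam,\frac1{\lam_-}\Big).
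\]
The same holds for $\tilde\tau_q$ and $\tilde\tau_c$ in the r\'egime of Theorem~\ref{t:order}, II).
\end{thm}

\begin{rem}
By Section~\ref{s:quantum}, the condition $N\ge M\ep^{-1}$ is optimal up to the value of $M$. The coarse-grained time really needs a stronger condition. If $\Phi=F$ is linear, Minkowski's theorem gives, for every $n$, vectors $k\ne0$ and $l\equiv F^{-n}k\bmod N$ with $|k|,|l|\lesssim\sqrt N$. Hence $\tilde\tau_q=\infty$ for $\ep^{-1}\le N\le c\ep^{-2}$. For linear maps of $\IT^2$, the threshold $1+\lam_+/\lam_-=2$ is therefore sharp.
\end{rem}

The two theorems are proved together. Our bounds on the norms are uniform in $N$ and stay away from $e^{-1}$, so the classical statements follow by letting $N\to\infty$.

\subsection{Paths in frequency space}\label{s:paths}
Let $E^+$ and $E^-$ be the bundles expanded and contracted by $D\Psi$. Choose a continuous norm on $E^+$ which is strictly expanded in one step, and give $E^-$ the dual norm with respect to the symplectic form. For $k=k^++k^-\in E_x^+\oplus E_x^-$ put $|k|_x=\max(|k^+|,|k^-|)$. If $d=1$, then $D\Psi(x)$ multiplies these two norms by $e^{\pm\varphi(x)}$, where $\varphi>0$ is continuous and $\int\varphi=\lam$.

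Fix small $r,b>0$. Take smooth real functions $\chi_i$, supported in balls $B(x_i,r)$, with $\sum\chi_i^2=1$. The operator $\Sigma=\sum\Op(\chi_i)^2$ is $1+N^{-1}\Op(c)$, so the binomial series shows that $\Sigma^{-1/2}$ quantizes a symbol. Put $Q_i=\Op(\chi_i)\Sigma^{-1/2}$. Then $\sum Q_i^*Q_i=1$, and
\[
\iota A=(Q_iA)_i
\]
is an isometry of $\cA_N$ into $\bigoplus_i\cA_N$. Set $\bU=\iota\,\cU\iota^*$.

The larger space has an orthonormal basis indexed by \emph{sites} $(i,k)$, $k\in\IZ_N^{2d}$. The \emph{height} of a site is $\hh=\ln|k|_{x_i}$. A site is \emph{low} if $\hh\le bR$. Otherwise it is \emph{outgoing} if $|k^+|\ge|k^-|$, and \emph{incoming} if $|k^+|<|k^-|$. The corresponding projectors are $\Plo,\Pout,\Pin$, and $\Pi_{\le a}$ projects on the sites of height at most $a$.

A step $(i,k)\to(j,l)$ is \emph{admissible} if
\begin{equation}\label{e:adm}
\begin{gathered}
d(x_j,\Psi x_i)\le C_0r,\\
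|l-D\Psi(x_i)k|\le C_0(r+|k|/N)|k|+C_0\ep^{-b/2}.
\end{gathered}
\end{equation}
Here $C_0$ depends only on $\Phi$, and will be enlarged finitely many times. The blocks of $\bU$ are $\bU_{ji}B=Q_j\,\cU(Q_i^*)\,\cU B$. By \eqref{e:egorov} and Lemma~\ref{l:phase}, the non-admissible entries of $\bU$ form a negligible operator. The same holds for $\bU^*$, with $\Phi$ in place of $\Psi$.

A \emph{word} is a sequence $w=(i_0,\dots,i_t)$. For a block operator $\bM$ we write $\bM_w=\bM_{i_ti_{t-1}}\cdots\bM_{i_1i_0}$, and we put $S(w)=\sum_{j<t}\varphi(x_{i_j})$. All times below are $O(R)$, so there are only $\ep^{-O(1)}$ words. In any sum over words we may therefore discard the non-admissible paths, with a negligible error.

\begin{lem}\label{l:paths}
There is $c_0=c_0(\Phi)>0$ with the following property. Let $\del>0$, let $r$ be small depending on $\del$, let $0<b<1/4$, and let $\ep$ be small. Consider an admissible path with word $w$, heights $\hh_0,\dots,\hh_t$ and frequencies at most $c_0N$.
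\begin{itemize}
\item[(a)] If the first site is outgoing, then all sites are outgoing, the heights increase, and $\hh_t\ge\hh_0+\lam_-t-\del t-C$.
\item[(b)] If the frequencies before the last one are at most $rN$, then $\hh_t\le\max(\hh_0,bR)+\lam_+t+\del t+C$.
\item[(c)] If $d=1$, then $S(w)\ge(\lam_--\del)t-C$, and both $\lam_-t$ in (a) and $\lam_+t$ in (b) may be replaced by $S(w)$.
\end{itemize}
The same holds for the path read backwards, with ``incoming'' in place of ``outgoing''.
\end{lem}

The proof is in Appendix~\ref{a:paths}. When the bound in (b) stays well below $\ln N$, its hypothesis holds by induction. We use this without further comment.

To select words according to $S(w)$, put $\bM^t[f]=\sum_wf(S(w)/R)\,\bM_w$. Let $\boldsymbol\varphi$ multiply the $i$-th component by $\varphi(x_i)$. For $f(z)=\int\hat f(\theta)e^{i\theta z}d\theta$ in $C_c^\infty(\IR)$,
\begin{equation}\label{e:fourier}
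\bM^t[f]=\int\hat f(\theta)\,\big(\bM e^{i\theta\boldsymbol\varphi/R}\big)^t\,d\theta .
\end{equation}
If $\bM$ is a contraction, this has norm at most $\|\hat f\|_{L^1}$ for every $t$.

Let $\psi=\sum\varphi(x_i)\chi_i^2$ and $\bar\psi=\int\psi$. Put
\[
\psi_{n_0}=\sum_{j<n_0}(\psi-\bar\psi)\circ\Psi^j,\qquad \bU_\theta=\bU e^{i\theta(\boldsymbol\varphi-\bar\psi)/R}.
\]
The operator $\iota^*\boldsymbol\varphi\,\iota$ is left multiplication by $\Op(\psi)+O(1/N)$. For fixed $n_0$, Taylor's formula and \eqref{e:egorov} therefore give
\begin{equation}\label{e:block}
(\bU_\theta^{n_0}-\bU^{n_0})\iota B=\frac{i\theta}R\,\iota\,\cU^{n_0}\big(\Op(\psi_{n_0})B\big)+O\Big(\frac{1+\theta^2}{R^2}\|B\|\Big).
\end{equation}
By the ergodic theorem, $\|\psi_{n_0}\|_{L^2}=o(n_0)$. Formulas \eqref{e:fourier} and \eqref{e:block} hold in every dimension, for any continuous function $\varphi$.

\subsection{Lower bounds}\label{s:lower}
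Say that a traceless unit vector $A$ is \emph{resolved up to time} $n=O(R)$ if, for some fixed $\del>0$ and uniformly for $|t|\le n$, the vector $\cU^tA$ is within $o(1)$ of some $B_t$ with $\|B_t\|_1\le C\ep^{\del-1}$. In that case, cut $[-n,n]$ into a bounded number of intervals of length at most $c\del R$, and apply \eqref{e:short} on each. This gives $\cT^{2n}\cU^{-n}A=\cU^nA+o(1)$. Also $\cG\cU^tA=\cU^tA+o(1)$ for $|t|\le n$. Hence
\[
\tau_q>2n,\qquad\tilde\tau_q>2n .
\]
We exhibit two resolved observables. By symmetry it is enough to treat $t\ge0$.

\subsubsection{A Fourier mode}
Let $d$ be arbitrary and $A=W_k$, with $k\ne0$ fixed. Choose $L$ with $\int\ln\|D\Psi^L\|\le L(\lam+\del)$. Apply Section~\ref{s:paths} to the ergodic map $\Phi^L$, with $b=\del$ and with $\varphi=\ln\|D\Psi^L\|\ge0$.

Each $\cU^tA$ is unitary, so $\|\Op(\psi_{n_0})\cU^tA\|=\|\psi_{n_0}\|_{L^2}+o(1)$. Duhamel's formula in blocks of length $n_0$ and \eqref{e:block} give, for $t=O(R)$,
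\[
\|(\bU_\theta^t-\bU^t)\iota A\|\le C|\theta|\,\|\psi_{n_0}\|_{L^2}/n_0+o(1)(1+\theta^2).
\]
Take $f$ supported in $(-\del,\del)$ with $f(0)=1$. Integrating against $\hat f$, and letting $n_0\to\infty$ after $\ep\to0$, we get
\[
\bU^t\iota A=\bU^t[f(\cdot-t\bar\psi/R)]\,\iota A+o(1).
\]
Up to a negligible term, $\iota A$ is supported on low sites. By \eqref{e:adm}, for small $r$ each step multiplies $\max(|k|,\ep^{-b})$ by at most $e^{\varphi(x_i)+\del}$, as long as $|k|\le rN$. So the frequencies on the right are at most $Ce^{t(\bar\psi+\del)+2\del R}$. Thus $A$ is resolved for $\cU$ up to time $(1/\lam-C\del)R$. This proves the lower bounds of Theorem~\ref{t:order}.

\subsubsection{A localized observable}
Let $d=1$, and return to the original $\varphi$. The number $\lam_-$ is the minimum of $\int\varphi$ over invariant probability measures. Let $z$ be generic, in both time directions, for a minimizing ergodic measure, and put $z_t=\Psi^tz$. Take $0\ne\phi\in C_c^\infty(\IR^2\setminus0)$, and let $A$ be the normalization of
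\[
\sum_k\phi(\ep^{1/2}k)\,\overline{w_k(z)}\,W_k .
\]
For each basis vector $e$,
\begin{equation}\label{e:packet}
\|(W_e-w_e(z))A\|\le C(\ep^{1/2}+\ep^{-1/2}/N)\le C\ep^{1/2}.
\end{equation}
Let $\vartheta$ be smooth, concave and nondecreasing, equal to the identity near $0$ and constant on $[r^2,\infty)$. Put $\varrho_t(z_t+v)=\vartheta(|v^+|^2+|v^-|^2)$, using the splitting at $z_t$, and extend $\varrho_t$ by a constant. For small $r$, concavity gives $\varrho_{t+1}\circ\Psi\le e^{2\varphi(z_t)+\del}\varrho_t$.

Put $m_t=\la\cU^tA,\Op(\varrho_t)\cU^tA\ra$. By \eqref{e:packet}, \eqref{e:egorov} and the Fefferman--Phong inequality,
\[
m_0\le C\ep,\qquad m_{t+1}\le e^{2\varphi(z_t)+\del}m_t+C/N .
\]
So $m_t\le\ep^\del$ for $t\le n=(\frac1{2\lam_-}-C\del)R$. The same inequality shows that the components of $\iota\,\cU^tA$ with $d(x_i,z_t)>2r$ have norm $O(\ep^{\del/2})$. We may remove them at every step, with total error $o(1)$. The remaining words satisfy $S(w)\le(\lam_-+2\del)t+C$. By Lemma~\ref{l:paths}(c) the heights are at most $R/2+(\lam_-+3\del)t+C\le(1-\del)R$. So $A$ is resolved up to time $n$. Together with the previous example, this proves the lower bounds of Theorem~\ref{t:exact}.

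\subsection{Upper bounds}
Call a contraction $\bM$ of $\bigoplus_i\cA_N$ a \emph{damped propagator} if it has the following two properties.
\begin{itemize}
\item[(M1)] Up to a negligible operator, its entries are supported on admissible steps between sites with $|k|\le\rho_1/\ep$. Here $\rho_1$ is fixed and $\rho_1/\ep\le c_0N$.
\item[(M2)] For each $\del\in(0,1)$, the operators $(\bM-\bU)\Pi_{\le(1-\del)R}$ and $(\bM^*-\bU^*)\Pi_{\le(1-\del)R}$ are $O(\ep^\del)$.
\end{itemize}
Then $\bM^*$ is a damped propagator for $\Phi^{-1}$. Put $c_*=c_\Phi/2$ if $d=1$, and $c_*=1/\lam_-$ otherwise.

\begin{prop}\label{p:escape}
There is $C=C(\Phi)$ such that, for small $\del>0$, for $r$ small depending on $\del$, and for any fixed $b\in(0,1/4)$, every damped propagator satisfies
\[
\|\bM^m\Pout\|+\|\Pin\bM^m\|\to0\qquad\text{if }m\ge(c_*+C\del)R .
\]
\end{prop}

\begin{proof}
By symmetry we only treat $\bM^m\Pout$. Split a vector into a bounded number of pieces. It is then enough to consider a unit vector $\bA$ with a single nonzero component $A$, supported on outgoing sites of heights in $[uR,(u+\del)R]$, where $0\le u\le1$. By (M1) and Lemma~\ref{l:paths}(a),
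\begin{equation}\label{e:die}
\bM^m\bA\simeq0\qquad\text{for }m\ge\Big(\frac{1-u}{\lam_-}+C\del\Big)R .
\end{equation}
This settles the case $d>1$, and also the case $d=1$, $u\ge1/2$.

Let $d=1$ and $u<1/2$. We shall show that once the height has doubled, it grows at the typical rate $\lam$. Take $r$ so small that $|\bar\psi-\lam|\le\del$, let $C_1=C_1(\Phi)$ be large, fix $n_0$, and put
\[
m_1=\Big\lceil\frac{(u+C_1\del)R}{\lam_-}\Big\rceil,\qquad
m=m_1+n_0\Big\lceil\frac{(1-2u)R}{n_0\bar\psi}\Big\rceil .
\]
Since $u/\lam_-+(1-2u)/\lam\le c_*$, we have $m\le(c_*+C\del)R$. Choose $f\in C_c^\infty(\IR)$ equal to $1$ on $[0,1-u-2C_1\del]$ and to $0$ on $[1-u-C_1\del,\infty)$.

\emph{Step 1: removing the noise.} By Lemma~\ref{l:paths}(c), the paths in $\bM^m[1-f]\bA$ end at outgoing sites of height at least $(1-C\del)R$. As in \eqref{e:die}, they disappear within $C\del R$ further steps. The paths in $\bM^m[f]\bA$ and in $\bU^m[f]\bA$ stay below the height $(1-\del)R$. We may thus insert $\Pi_{\le(1-\del)R}$ before each factor, and then \eqref{e:fourier} and (M2) give
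\[
\bM^m[f]\bA=\bU^m[f]\bA+O(R\ep^\del).
\]
It remains to show that $\bU^m[f]\bA$ is small.

\emph{Step 2: a law of large numbers.} For $t\le m$ put
\[
f_t(z)=f\big(z+(m-t)\bar\psi/R\big),\qquad B_t=\iota^*\bU^t[f_t']\bA .
\]
The $B_t$ are bounded, and
\begin{equation}\label{e:ft}
\bU^t[f_t]=\int\hat f(\theta)\,e^{i\theta m\bar\psi/R}\,\bU_\theta^t\,d\theta .
\end{equation}
The function $f_{m_1}$ vanishes on $[u,\infty)$, while admissible words of length $m_1$ have $S(w)>uR$. So $\bU^{m_1}[f_{m_1}]\bA\simeq0$. By \eqref{e:ft} and \eqref{e:block},
\[
\|\bU^{t+n_0}[f_{t+n_0}]\bA\|\le\|\bU^t[f_t]\bA\|+R^{-1}\|\Op(\psi_{n_0})B_t\|+O(R^{-2}).
\]
In Step 3 we prove that, for every fixed smooth $a$ with $\int a=0$,
\begin{equation}\label{e:equi}
\la B_t,\Op(a)B_t\ra\to0\qquad\text{uniformly for }m_1\le t\le m .
\end{equation}
With $a=\psi_{n_0}^2-\int\psi_{n_0}^2$, this gives $\|\Op(\psi_{n_0})B_t\|\le C_f\|\psi_{n_0}\|_{L^2}+o(1)$. Summing over the blocks,
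\[
\|\bU^m[f]\bA\|\le C_f'\|\psi_{n_0}\|_{L^2}/n_0+o(1).
\]
Letting $n_0\to\infty$ proves the proposition.

\emph{Step 3: proof of \eqref{e:equi}.} Let $\eta>0$ be much smaller than $\del$. Put $j=\lfloor\eta R\rfloor$, $B=B_{t-j}$ and $Y=\cU^{-j}\Op(a)$. Since $\|\bU_\theta^j-\bU^j\|\le C|\theta|\eta$, we have
\[
\la B_t,\Op(a)B_t\ra=\la B,YB\ra+O(\eta).
\]
So it suffices to show that $\la B,YB\ra\to0$ for each small $\eta$. In this step we classify sites with a new threshold $b'$, much smaller than $\eta$. Write $Y=Y_{\rm low}+Y_{\rm out}+Y_{\rm in}$, where $Y_\bullet=\iota^*\Pi_\bullet\iota Y$.

Summing \eqref{e:mix} over the low sites gives
\[
\|Y_{\rm low}\|_{op}\le C\ep^{-Cb'}(\sigma^j+e^{Cj}/N)\to0 .
\]
Next, $\iota Y=(\bU^*)^j\iota\Op(a)$, and $\iota\Op(a)$ is low up to a negligible term. So $\iota Y$ has heights at most $C\eta R$. No admissible path with such heights leads from an outgoing site to a low one, so $Y_{\rm out}\simeq0$. Since $\|B\|_{op}\le\ep^{-O(1)}$, this part contributes a negligible amount.

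It remains to treat $Y_{\rm in}=\sum_iQ_i^*Y_i$, where $Y_i$ is supported on incoming sites $(i,k)$. Expand both copies of $B$ in words. Then $\la B,Y_{\rm in}B\ra$ is a combination, with bounded coefficients, of $\ep^{-O(1)}$ terms
\[
\la\bU_{w'}A,\;Y_iQ_{i'}^*\,\bU_wA\ra .
\]
Here $w'$ has length $t-j$, ends at $i$, and satisfies $S(w')\le(1-u-C_1\del)R$. Each block of $\bU$ has the form $B\mapsto P\,\cU B$, where $P$ quantizes a symbol, and
\[
\la P'\,\cU B',\,ZP\,\cU B\ra=\la B',\,\cU^{-1}(P'^*ZP)\,B\ra .
\]
The map $Z\mapsto\cU^{-1}(P'^*ZP)$ is a right multiplication followed by a block of $\bU^*$. Up to a negligible error, the right multiplication shifts frequencies by at most $\ep^{-b'/2}$. So this map moves frequencies backwards along admissible steps.

Iterating, our term becomes $\la A,Z_0A\ra=\tr(Z_0AA^*)$, where $Z_0$ is obtained by moving $Y_i$ backwards along $w'$. Apply Lemma~\ref{l:paths} backwards. The bound on $S(w')$ keeps all heights below $(1-\del)R$, and the final heights are at least
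\[
(\lam_--\del)(m_1-j)-C\ge(u+2\del)R .
\]
But the frequencies of $AA^*$ are at most $C\ep^{-u-\del}$. Hence $\tr(Z_0AA^*)\simeq0$.
\end{proof}

\begin{prop}\label{p:upper}
Let $\del>0$ and $n\ge(2c_*+\del)R$. If $r$ and $b$ are small enough, every damped propagator satisfies $\|\bM^n\iota A\|=o(1)\|A\|$, uniformly over traceless $A$.
\end{prop}

\begin{proof}
Let $t=\lfloor\eta R\rfloor$ with $\eta$ small. Take $m$ as in Proposition~\ref{p:escape}, with $2m+t\le n$. We have $\Pin\bM^t\Plo\simeq0$ by Lemma~\ref{l:paths}, and $\bM^t\Plo=\bU^t\Plo+o(1)$ by (M2). So Proposition~\ref{p:escape} gives
\[
\bM^{2m+t}=\bM^m\,\Plo\bU^t\Plo\,\bM^m+o(1).
\]
Let $\|A\|=1$ and $B=\iota^*\Plo\bM^m\iota A$. Since $\Plo\iota1\simeq\iota1$, and $(\bM^*)^m\iota1=\iota1+o(1)$ by (M2), we have $\tr B=o(1)$. Now \eqref{e:mix} gives
\[
\|\Plo\iota\,\cU^tB\|\le o(1)+C\ep^{-2s_0b}(\sigma^t+e^{Ct}/N).
\]
This tends to zero if we choose first $\eta$ and then $b$ small.
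\end{proof}

\noindent\textbf{End of the proof of Theorems~\ref{t:order} and \ref{t:exact}.}
Let $\cG'$ have the multiplier $\hat g(\ep k)\chi(\ep|k|/\rho)$. By \eqref{e:gamma} and Lemma~\ref{l:compare}, we can fix $\rho$ and $M$ so large that, for $\ep N\ge M$ and all $n$,
\begin{equation}\label{e:trunc}
\|\cT^n-(\cG'\cU)^n\|\le\tfrac1{10},\qquad\|\cG\cU^n\cG-\cG'\cU^n\cG'\|\le\tfrac1{10}.
\end{equation}

For the noisy evolution take $\bM=\iota\cG'\cU\iota^*=(\iota\cG'\iota^*)\bU$. By Poisson summation, $\cG'$ is a superposition of translations $t_v$, in which those with $|v|\ge r$ have negligible total weight. So, up to a negligible operator, $\iota\cG'\iota^*$ moves positions by $O(r)$, moves frequencies by at most $\ep^{-b/2}$, and lives on $|k|\le3\rho/\ep$. With admissibility for $\bU$ and $\bU^*$, this gives (M1) with $\rho_1=C(\Phi)\rho$, provided $M\ge\rho_1/c_0$. Note that $M$ does not depend on $\del$. Property (M2) follows as in \eqref{e:short}. Proposition~\ref{p:upper} and \eqref{e:trunc} now give $\tau_q\le(2c_*+o(1))R$.

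For the coarse-grained evolution take $\bM=\Pi\bU\Pi$, where $\Pi=\Pi_{\le R+C}$ and $C$ is so large that $\Pi\iota\cG'\simeq\iota\cG'$. This is a damped propagator. Let $n=\lceil(2c_*+\del)R\rceil$. Apply Lemma~\ref{l:paths}(b) from each end of $\Pi\bU^n\Pi$ up to the middle. Since $c_*\le1/\lam_-$, we may restrict all heights to at most $(1+\lam_+/\lam_-+C\del)R$, which is below $\ln N-\del R$ for small $\del$. By Lemma~\ref{l:paths}(a) and its reverse, a site of such a path is either low or no higher than one of the two ends. Hence $\Pi\bU^n\Pi\simeq\bM^n$, and $\tilde\tau_q\le n$ as before.

The lower bounds were proved in Section~\ref{s:lower}.\qed

\section{Failure of the correspondence in higher dimension}\label{s:counter}

\begin{thm}\label{t:counter}
Let $d\ge3$ and $\del_0>0$, and let the noise be Gaussian. There is a quantizable Anosov diffeomorphism of $\IT^{2d}$ such that, for every $\beta\in(1,3/2)$ and $N=\lceil\ep^{-\beta}\rceil$,
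\[
\limsup_{\ep\to0}\frac{\tau_q(\ep,N)}{\tau_c(\ep)}\le\frac{2\beta}3+\del_0 .
\]
\end{thm}

When the right side is less than $1$, the proof produces times $n=O(R)$ at which $\|\cT^n\|<e^{-1}$ although $\|T_\ep^n\|\to1$. This cannot happen for $\beta>3/2$, by the following discrete-time version of an estimate of Galkowski and Zworski \cite{GZ}. Its short proof is in Appendix~\ref{a:egorov}.

\begin{prop}\label{p:moyal}
For any quantizable map, $\ep N\ge1$ and $n\ge1$,
\[
\big|\,\|\cT^n\|-\|T_\ep^n\|\,\big|\le Cn\big(\ep^{-3}N^{-2}+(\ep N)^{-1}\big).
\]
\end{prop}

In our example a fast system drives a slow one, through a coupling that vanishes to third order at $y=0$. An observable of frequency $k$ survives only where $|y|^2|k|\lesssim1$. Classically this allows all frequencies up to $\ep^{-1}$. A quantum observable of frequency $k$ connects points at distance $|k|/N$, so it survives only if $|k|\lesssim N^{2/3}$.

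\subsection{The map and its classical relaxation time}
Let $d=3$, with coordinates $(q,p,y)\in\IT^2\times\IT^2\times\IT^2$, where $p$ is conjugate to $q$. Put
\[
z(y)=(e^{2\pi iy_1}-1,e^{2\pi iy_2}-1)\in\IR^4,\qquad P=(P_1,\dots,P_4)=|z|^2z .
\]
We write $|y|$ for the distance to $0$ on $\IT^2$. The inequality
\[
(|z|^2z-|z'|^2z')\cdot(z-z')\ge\tfrac12(|z|^2+|z'|^2)|z-z'|^2
\]
shows that
\begin{equation}\label{e:varpi}
|P(y)-P(y')|\sim\varpi(y,y'):=|y-y'|\,(|y|+|y'|)^2 .
\end{equation}
Let $\xi$ be the first coordinate of $q$, and let $a_m(q)=\cos2\pi m\xi+\sin10\pi m\xi$. Let $\Phi_1$ be the composition of the time-one maps of the four Hamiltonians $H_m=\kappa\,a_m(q)P_m(y)$. Put
\[
\Phi=F\circ\Phi_1,\qquad F(q,p,y)=(F_1q,F_1^{-T}p,F_0y),\qquad F_1=F_0^L .
\]
We fix $\del\in(0,1/200)$, then take $\kappa$ small, then $L$ large. The Bloch angle $0$ is admissible for all $N$. In the variables $(q,y,p)$ the differential of $\Phi$ is block triangular, with diagonal blocks $F_1$, $F_0+O(\kappa)$ and $F_1^{-T}$. These are uniformly hyperbolic, so $\Phi$ is Anosov.

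Take $\phi\in C_c^\infty(\IR^2)$ with mean zero and norm one. Put $f(y)=\ep^{-3/4}\phi(\ep^{-3/4}y)$ and $f_t=f\circ F_0^t$. For $\lam_0|t|\le(\frac14-\del)R$, the function $f_t$ is supported in $|y|\le C\ep^{1/2+\del}$, and $\|\nabla f_t\|_{L^2}\le C\ep^{\del-1}$. Thus $\|\{H_m,f_t\}\|_{L^2}\le C\ep^{3\del}$, and $\|T_\ep f_t-f_{t+1}\|_{L^2}\le C\ep^\del$. Summing over $t$,
\begin{equation}\label{e:classical}
\tau_c(\ep)\ge(\tfrac12-2\del)R/\lam_0-2 .
\end{equation}

\subsection{Cubic Hamiltonians}
Let $\cB$ be the algebra of observables of the $y$-torus, $\cB^0$ its traceless part, and $\cF$ the quantum Koopman operator of $F_0$. The operators $D_m=D_{P_m}$ on $\cB$ are skew-adjoint. Put
\[
\cW(q)=\prod_{m=1}^4e^{\kappa a_m(q)D_m},\qquad K_*=N^{\del/4},\qquad\Lambda=\Big(K_*^2-\sum_mD_m^2\Big)^{1/2}.
\]
The factors of $\Phi_1$ are ordered to match this product. A \emph{slow step} is an automorphism $\cW(q)\cF t_v$ of $\cB$ with $|v|\le N^{-1/2}$. For a real function $h$ on $\IT^2$ and large $s$, put
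\[
|h|_s=\|h\|_{H^s}+\sup_y\frac{|\nabla h(y)|}{|y|^2+1/N}.
\]

\begin{lem}\label{l:cubic}
The following hold uniformly in $N$.
\begin{itemize}
\item[(a)] $\|D_hB\|\le C|h|_s\|\Lambda B\|$, and $N^{-2}\|B\|_3+\|\Op(|z|^2)B\|_1\le C\|\Lambda B\|$.
\item[(b)] $[D_h,D_{h'}]=D_{h''}$ with $|h''|_s\le C|h|_{s+1}|h'|_{s+1}$. Conjugation by $\cF^{\pm1}$, by $t_v$ with $|v|\le N^{-1/2}$, or by $e^{tD_m}$ with $|t|\le1$, turns $D_h$ into $D_{\tilde h}$ with $|\tilde h|_s\le C|h|_s$.
\item[(c)] $\|\Lambda D_m\Lambda^{-2}\|\le C$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The rule $\Op_2(a\otimes a')B=\Op(a)B\Op(a')$ is the Weyl quantization of $\IT^2\times\IT^2$, with the symplectic form reversed on the second factor. Thus $D_h=2\pi iN\Op_2(h(y)-h(y'))$. Let $u$ be a real symbol with $|u|\lesssim\varpi+1/N$. By \eqref{e:varpi},
\[
C|P(y)-P(y')|^2+CN^{-2}-u^2\ge0 .
\]
The Fefferman--Phong inequality gives $N\|\Op_2(u)B\|\le C\|\Lambda B\|$. Apply this to $h(y)-h(y')$, to $P_m(y-y')$ and to $|z(y)|^2z_m(y-y')$. Since $\Op_2(a(y-y'))$ multiplies $W_k$ by $a(k/N)$, we obtain the three bounds.

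(b) By \eqref{e:moyal}, $h''$ obeys the stated bound in $H^s$ and differs from $\{h,h'\}$ by $O(1/N)$ in $C^1$. Each term of $\nabla\{h,h'\}$ contains a factor $\nabla h$ or $\nabla h'$. Similarly, $\tilde h$ is bounded in $H^s$ by the Gronwall argument of Section~\ref{s:setup}. By Duhamel's formula it differs by $O(1/N)$ in $C^1$ from the classically transported function. The classical maps have bounded derivatives and move the origin by at most $N^{-1/2}$.

(c) This is Nelson's argument \cite{Ne}. By (a) and (b), the skew-adjoint operators $E_{ij}=[D_i,D_j]$ satisfy $\|E_{ij}B\|\le C\|\Lambda B\|$. Moreover
\[
\|D_iD_jB\|^2=\la D_j^2B,D_i^2B\ra-\la D_jB,E_{ij}D_iB\ra+\la D_iD_jB,E_{ij}B\ra .
\]
Summing gives $\sum_j\|\Lambda D_jB\|^2\le\|\Lambda^2B\|^2+C\|\Lambda B\|\sum_j\|\Lambda D_jB\|$, and (c) follows.
\end{proof}

\begin{lem}\label{l:slow}
Let $\kappa$ be small depending on $\del$, and let $N$ be large. Let $V$ be a product of $n$ slow steps, where $(\frac13+4\del)\ln N\le\lam_0n\le(\frac13+6\del)\ln N$. Then, for $B,B'\in\cB^0$,
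\[
|\la B',VB\ra|\le\tfrac1{20}K_*^{-2}\|\Lambda B\|\,\|\Lambda B'\| .
\]
\end{lem}

\begin{proof}
Normalize so that $\|\Lambda B\|=\|\Lambda B'\|=K_*$; then $\|B\|,\|B'\|\le1$. Let $\theta$ be small depending on $\del$, and let $\theta'$ be much smaller than $\theta\del$. Call a transition $k\to l$ \emph{allowed} if $|l-F_0^{-1}k|\le\theta'|k|$. For small $\kappa$ and $|k|\le N^{3/4}$, Lemma~\ref{l:phase} shows that all other entries of a slow step are $O((1+|k|+|l|)^{-\infty})$, uniformly in $\kappa$. Write $k=k^++k^-$ along the expanding and contracting directions of $F_0^{-1}$.

Put $K_a=N^{a\del}$. Let $B_0$ be the image of $B$ under the multiplier $\chi(|k|/K_1)$. For integers $a\ge1$ with $K_a\le N^{2/3+\del}$, let $B_a$ be its image under $\chi(|k|/K_{a+1})-\chi(|k|/K_a)$. By Lemma~\ref{l:cubic}(a), $B=\sum B_a+o(1)$. Decompose $B'$ in the same way. There are $O(\del^{-2})$ pairs, so it suffices to prove
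\begin{equation}\label{e:pair}
|\la B'_{a'},VB_a\ra|\le C\theta^{1/2}+o(1).
\end{equation}
Exchanging $V$ and $V^{-1}$ if necessary, we assume $a\ge a'$.

\emph{The case $a\ge1$.} The multiplier defining $B_a$ commutes with left multiplication by $\Op(|z|^2)=\sum_j(W_{e_j}-1)^*(W_{e_j}-1)$ up to $O(1/K_a)$. So Lemma~\ref{l:cubic}(a) gives $\|(W_{e_j}-1)B_a\|^2\le CK_*/K_a$. Put
\[
K=\lfloor K_a^{1/2}N^{-\del/4}\rfloor,\qquad Z=K^{-2}\sum_{0\le k_1,k_2<K}W_{e_1}^{k_1}W_{e_2}^{k_2}.
\]
Then $\|(1-Z)B_a\|\le CN^{-\del/8}$. Since $V$ is an automorphism,
\[
|\la B'_{a'},V(ZB_a)\ra|^2\le\tr\big(B'_{a'}B'^*_{a'}\,V(ZZ^*)\big).
\]
The Fourier coefficients of $ZZ^*$ are at most $K^{-2}$ and are supported in $|k|\le2K$. The part with $|k^+|\le\theta K$ therefore has operator norm $O(\theta)$, and contributes $O(\theta)$. Along $n$ allowed transitions, each remaining frequency stays below $CKe^{(\lam_0+\del)n}\le N^{3/4}$ and ends above
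\[
c\theta Ke^{(\lam_0-\del)n}\ge c\theta KN^{1/3+3\del}>4K_{a+1}.
\]
The frequencies of $B'_{a'}B'^*_{a'}$ are at most $4K_{a+1}$, so this part contributes $O(N^{-\infty})$. This proves \eqref{e:pair}.

\emph{The case $a=a'=0$.} Up to $O(N^{-\infty})$ the frequencies now stay below $N^{1/2}$. So we may replace each step by its compression $E$ to $0<|k|\le N^{1/2}$. Let $\zeta(k)=\pm\ln(C\max(|k^+|,|k^-|))$, with the sign $+$ exactly when $|k^+|\ge|k^-|$, and with $C$ so large that the logarithm is at least $\lam_0$. Every allowed transition increases $\zeta$ by at least $\lam_0/2$.

Write $E=E'+E''$, where $E'$ consists of the allowed entries. The entries of $E''$ decay rapidly, and they are also $O(\kappa|k|)$. So $E''$ and $e^{-\zeta}E''e^\zeta$ tend to zero with $\kappa$. The function $s\mapsto e^{s\lam_0/2}e^{-s\zeta}E'e^{s\zeta}$ is bounded and analytic for $\operatorname{Re}s\ge0$, and has norm $\|E'\|$ on the imaginary axis. By the maximum principle, $\|e^{-\zeta}Ee^\zeta\|\le e^{-\lam_0/3}$ for small $\kappa$. Hence $|\la B'_0,VB_0\ra|\le CN^{2\del-1/9}\to0$.
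\end{proof}

\subsection{Reduction to a unitary cocycle}
Put $K_{\max}=(N/\ep)^{1/2}$. Since $\beta>1$, the noise multiplier is negligible for $|k|\ge K_{\max}$, while $K_{\max}/N$ is bounded by a positive power of $\ep$.

The frequency in the variable $p$ is preserved by the quantization of $\Phi_1$, and evolves by $F_1^{-1}$ modulo $N$. If it is nonzero, it exceeds $K_{\max}$ within $CR/L$ steps, after which the observable is negligible. The same holds for mean-zero scalar functions of $q$. The orthogonal complement of these two invariant subspaces consists of the functions $f:(N^{-1}\IZ/\IZ)^2\to\cB^0$, and on it
\begin{equation}\label{e:cocycle}
\cU f(q)=\cW(q)\,\cF f(F_1q).
\end{equation}

We may replace this space by $L^2(\IT^2;\cB^0)$, with the same formula for $\cU$ and with the classical noise $G$ in the variable $q$. Indeed, in both models we can restrict to frequencies at most $K_{\max}$, where the noise multipliers agree up to negligible terms by \eqref{e:gamma}. The entries of $\cU$ in the lattice model are Riemann sums, with mesh $1/N$, for those of the continuous model. The integrands have $j$-th derivatives $O(K_{\max}^j)$, because $\|D_mB\|_s\le C\|B\|_{s+1}$ and $e^{tD_m}$ is bounded for $\|\cdot\|_s$. So the entries also agree up to negligible terms.

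Let $\mu=e^{L\lam_0}$ and $J=\lceil2R/\ln\mu\rceil$. For large $L$ there is $n=IJ$ with
\begin{equation}\label{e:n}
(\tfrac13+5\del)\ln N\le\lam_0n\le(\tfrac13+6\del)\ln N .
\end{equation}
We have $\|\cT^n\|=\|(\cU\cG)^n\|$. In this product keep the factor $G$ at every $J$-th step, and write all other noise factors as averages of translations. Since $\ep\le2N^{-2/3}$, the translations in $y$ are all at most $N^{-1/2}$, except with negligible probability. It is therefore enough to show that
\begin{equation}\label{e:goal}
\|\cV_IG\cdots\cV_1G\|^2\le\tfrac1{10}
\end{equation}
whenever each $\cV_i$ is a product of $J$ unitaries $f\mapsto\cW(q)\cF t_vf(F_1q+v')$, with $|v|\le N^{-1/2}$ and $v'\in\IT^2$.

Let $\|f_0\|=1$ and $f_i=\cV_iGf_{i-1}$. Since $0\le G\le1$, we have $\sum_i\|(1-G)f_i\|^2\le1$. Call $i\in[1,I-1]$ \emph{good} if $\|(1-G)f_i\|$ and $\|(1-G)f_{i+1}\|$ are at most $\kappa$. At most $2\kappa^{-2}$ indices in this interval are not good.

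\subsection{Holonomies}
From now on constants are independent of $\kappa$ and $L$. We let $\Lambda$ act in each fibre, and write $Z=O_\Lambda(c)$ if $\|Zv\|\le Cc\|\Lambda v\|$ for all $v$.

\begin{lem}\label{l:hol}
Let $L$ be large depending on $\del$ and $\kappa$, and let $\ep$ be small. If $i$ is good, then $\|f_i-K_*^2\Lambda^{-2}f_i\|\le C\kappa$.
\end{lem}

\begin{proof}
Write $f=f_i$, and assume $\mu^{-1}\le\kappa^2$. Let $\pa_u$ and $\pa_s$ be the derivatives along the eigenvectors $(1,\sqrt3)$ and $(1,-\sqrt3)$ of $F_1$, whose eigenvalues are $\mu$ and $\mu^{-1}$.

\emph{Step 1: two flows which almost fix $f$.} Consider the skew-adjoint operators
\[
Y=\mu^{-J}\,\cV_i\,\pa_s\,\cV_i^{-1},\qquad X=\mu^{-J}\,\cV_{i+1}^{-1}\,\pa_u\,\cV_{i+1}.
\]
Since $\|\nabla G\|\le C/\ep$ and $\mu^{-J}\le\ep^2$, we have $\|Yf\|\le C\ep$. Likewise $f^\sharp=\cV_{i+1}^{-1}Gf_{i+1}$ satisfies $\|Xf^\sharp\|\le C\ep$, and $\|f^\sharp-f\|\le2\kappa$ because $i$ is good. So
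\begin{equation}\label{e:inv}
\|e^{sY}f-f\|+\|e^{uX}f-f\|\le C\kappa\qquad(|s|,|u|\le1).
\end{equation}

\emph{Step 2: commutators.} We have $\cV_iv(q)=V(q)v(q_J)$. Here $q_0=q$, $q_{j+1}=F_1q_j+v_j'$, and $V(q)$ is the product, from left to right, of the slow steps at $q_0,\dots,q_{J-1}$. Label its exponential factors by $\al=(j,m)$, in this order, and call $j$ the \emph{depth}. Put $b_\al(q)=\kappa a_m(q_j)$, and let $Z_\al(q)$ be the conjugate of $D_m$ by the product of all factors to the left of the factor $\al$. Then
\begin{gather*}
Y=\pa_s-\sum_\al(\pa_sb_\al)Z_\al,\qquad \pa Z_\al=\sum_{\al'<\al}(\pa b_{\al'})[Z_{\al'},Z_\al],\\
\pa_u^k\pa_s^{k'}b_\al=O(\kappa\mu^{(k-k')j}).
\end{gather*}
It follows that
\begin{align}
[Y,\pa_u]&=\sum_\al(\pa_u\pa_sb_\al)Z_\al+\sum_{\al'<\al}(\pa_sb_\al)(\pa_ub_{\al'})[Z_{\al'},Z_\al],\label{e:first}\\
[Y,Z_\al]&=-\sum_{\al''>\al}(\pa_sb_{\al''})[Z_{\al''},Z_\al].\label{e:YZ}
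\end{align}
By Lemma~\ref{l:cubic}, a bracket of at most three operators $Z_\al$ or $D_m$, of depth at most $j$, has the form $D_h$ with $|h|_s\le C^{j+1}$. It is therefore $O_\Lambda(C^{j+1})$. Also $Z_{(0,m)}=D_m+O_\Lambda(\kappa)$.

The coefficients in \eqref{e:first} are bounded, but they do not decay with the depth. Commute once more with $Y$, using \eqref{e:YZ}. Every coefficient is now $O(\mu^{-j})$, where $j$ is the largest depth in its term. For example, a triple bracket has a coefficient $O(\mu^{j'-j-j''})$ with $j'\le\min(j,j'')$. For large $\mu$ the sums converge geometrically, and
\begin{equation}\label{e:second}
[Y,[Y,\pa_u]]=\kappa\sum_ma_m'''(\xi)D_m+O_\Lambda(\kappa^2).
\end{equation}

In the same way $[Y,D_m]=O_\Lambda(\kappa)$. The operator $X-\pa_u$ is a sum like $Y-\pa_s$, over depths $j\ge1$ and with coefficients $O(\mu^{-j})$. So $X-\pa_u$ and $[X,D_m]$ are $O_\Lambda(\kappa^2)$. By Gronwall's lemma, $e^{sY}$ and $e^{uX}$ are bounded for the norm $\|\Lambda\cdot\|$ when $|s|,|u|\le1$, and conjugation by them changes $D_m$ by $O_\Lambda(\kappa)$.

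Put $\Theta_s=e^{sY}Xe^{-sY}-X$. Integrating \eqref{e:second} twice gives
\begin{equation}\label{e:diff}
\begin{gathered}
\Theta_s+\Theta_{-s}=\kappa\sum_mc_m(q,s)D_m+O_\Lambda(\kappa^2),\\
c_m(q,s)=a_m'(\xi+s)+a_m'(\xi-s)-2a_m'(\xi).
\end{gathered}
\end{equation}

\emph{Step 3: loops.} The unitary $\ell_s(u)=e^{sY}e^{uX}e^{-sY}e^{-uX}$ acts in each fibre, and
\[
\ell_s(u)^{-1}\ell_s'(u)=\Theta_s(u):=e^{uX}\Theta_se^{-uX}.
\]
Each of $e^{sY}$ and $e^{uX}$ is a translation in $q$ times $O(J)$ factors of the kind listed in Lemma~\ref{l:cubic}(b). With \eqref{e:first}, this shows that $\Theta_s(u)$ is, in each fibre, an operator $D_h$ whose size in the sense of that lemma is at most $C^J$. So the commutators of the $\Theta_{\pm s}(u)$ with each other and with the $D_m$ are $O_\Lambda(C^J)$.

Put $u_0=K_*^{-1/2}$, and take $L$ so large that $u_0C^J\to0$. For $0\le u\le u_0$, Gronwall's lemma shows that the operators $\ell_{\pm s}(u)^{\pm1}$ are bounded for $\|\Lambda\cdot\|$. The identity
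\[
\ell(u)Z\ell(u)^{-1}-Z=\int_0^u\ell(u')\,[\Theta(u'),Z]\,\ell(u')^{-1}du'
\]
then shows that conjugation by $\ell_{-s}(u)^{-1}$ changes $\Theta_s(u)$ by $O_\Lambda(u_0C^J)$. Hence, by \eqref{e:diff}, the product $\Gamma(u)=\ell_s(u)\ell_{-s}(u)$ satisfies
\[
\Gamma(u)^{-1}\Gamma'(u)=\kappa\sum_mc_m(q,s)D_m+O_\Lambda(\kappa^2),\qquad 0\le u\le u_0 .
\]
By \eqref{e:inv}, $\|\Gamma(u)^{-1}f-f\|\le C\kappa$. Averaging $\la f,\Gamma'(u)v\ra$ over $[0,u_0]$, we obtain for every $v$
\[
\kappa\Big\la f,\sum_mc_mD_mv\Big\ra=u_0^{-1}\la f,(\Gamma(u_0)-1)v\ra+O(\kappa^2\|\Lambda v\|).
\]
The first term on the right is $o(1)\|\Lambda v\|$, because $\|v\|\le\|\Lambda v\|/K_*$.

\emph{Step 4: conclusion.} Explicitly,
\[
c_m=4\pi m\sin(2\pi m\xi)(1-\cos2\pi ms)-20\pi m\cos(10\pi m\xi)(1-\cos10\pi ms).
\]
The two coefficients never vanish together, and the eight frequencies $m,5m$ are distinct. So the functions $c_m(q,\cdot)$ are linearly independent on $[0,1]$ for every $q$. Inverting their Gram matrix gives a bounded dual family $c^m(q,s)$. Replace $v$ by $c^m(q,s)v$ and integrate over $s\in[0,1]$. This gives $|\la f,D_mv\ra|\le C\kappa\|\Lambda v\|$, that is, $\|\Lambda^{-1}D_mf\|\le C\kappa$. Finally
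\[
f-K_*^2\Lambda^{-2}f=-\sum_m(\Lambda^{-2}D_m\Lambda)\,\Lambda^{-1}D_mf,
\]
and Lemma~\ref{l:cubic}(c) applies.
\end{proof}

\noindent\textbf{End of the proof of Theorem~\ref{t:counter}.}
Let $i$ be the first good index and $i'$ the last. They exclude at most $C\kappa^{-2}J$ steps, so for large $L$ the length $(i'-i)J$ lies in the range of Lemma~\ref{l:slow}. The operator $\mathcal S=\cV_{i'}G\cdots\cV_{i+1}G$ is an average of operators $f\mapsto V(q)f(\phi(q))$, where $\phi$ preserves area and $V(q)$ is a product of that many slow steps. The vectors $\tilde f_j=K_*^2\Lambda^{-2}f_j$ satisfy $\|\Lambda\tilde f_j\|\le K_*$. By Lemma~\ref{l:hol}, Lemma~\ref{l:slow} and the Cauchy--Schwarz inequality in $q$,
\[
\|f_I\|^2\le\la f_{i'},\mathcal Sf_i\ra\le|\la\tilde f_{i'},\mathcal S\tilde f_i\ra|+C\kappa\le\tfrac1{20}+C\kappa .
\]
For small $\kappa$ this proves \eqref{e:goal}. Since $1/10<e^{-2}$, we conclude from \eqref{e:n} that
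\[
\tau_q(\ep,N)\le(\tfrac13+6\del)\ln N/\lam_0 .
\]
Neither $\kappa$ nor $L$ depends on $\beta$. Comparison with \eqref{e:classical}, for small $\del$, proves the theorem when $d=3$.

For $d>3$ take the product with $d-3$ copies of $F_1$. Gaussian noise factorizes, so the relaxation time of a product is the largest of those of its factors. The new factors relax within $CR/L$ steps.\qed

\appendix

\section{Proof of Lemma~\ref{l:paths}}\label{a:paths}

In an admissible step, $l$ differs from $D\Psi(x_i)k$ by at most
\[
C(r+|k|/N+\ep^{b/2})\max(|k|,\ep^{-b}).
\]
The splittings and norms at $x_j$ and at $\Psi x_i$ differ by an amount that tends to zero with $r$. Choose $a>0$ such that $D\Psi$ expands $E^+$, and contracts $E^-$, by a factor of at least $e^{2a}$. If $c_0$ and $r$ are small and $(i,k)$ is outgoing, then $|l^+|\ge e^a|k^+|>|l^-|$. So the next site is outgoing, and its height is larger by at least $a$. In particular, along an outgoing path, $|k|\le rN$ except during a bounded number of final steps.

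Choose $n_0$ so that $D\Psi^{n_0}$ expands $E^+$ by at least $e^{(\lam_--\del/2)n_0}$ and has norm at most $e^{(\lam_++\del/2)n_0}$. Consider $n_0$ consecutive steps with $|k|\le rN$. As $r$ and $\ep$ tend to zero, they follow a true orbit of $D\Psi$, with an error that is arbitrarily small relative to $\max(|k|,\ep^{-b})$. Summing over such blocks gives (a), (b) and the lower bound on $S(w)$.

If $d=1$, the same comparison can be made in a single step. It shows that $\max(\hh,bR)$ increases by at most $\varphi(x_i)+\del$, and that an outgoing height increases by at least $\varphi(x_i)-\del$. This gives the rest of (c).

Finally, for $|k|\le c_0N$ we can solve \eqref{e:adm} for $k$. The reversed step is then admissible for $\Phi$, with a larger constant, and the same argument applies to it.\qed

\section{Egorov estimates}\label{a:egorov}

\subsection{Proof of Lemma~\ref{l:phase}}
Let $\rho=|k|+|l|\ge1$, $X=(\cU W_k)W_l^*$ and $t_j=t_{e_j/N}$. We must estimate $\tr(\Op(a)X)$. All remainders below are understood in $C^\infty$.

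By \eqref{e:egorov}, $Z=\cU^{-1}W_{e_j}$ is a unitary with symbol $w_{e_j}\circ\Psi+O(1/N)$. We have
\[
t_j(\cU W_k)=\cU(Z^*W_kZ)=\cU\big(Z^*\,t_{-k/N}Z\big)\;\cU W_k .
\]
By Taylor's formula and the product rule, the symbol of $Z^*t_{-k/N}Z=1+Z^*(t_{-k/N}Z-Z)$ is
\[
1+N^{-1}\big(2\pi i\,(D\Psi\,k)\wedge e_j+O(|k|^2/N)\big).
\]
Applying \eqref{e:egorov} again, we find $t_jX=(1+N^{-1}\Op(p_j))X$, where
\[
p_j(x)=N\big(e^{2\pi i(D\Phi(x)^{-1}k-l)\wedge e_j/N}-1\big)+O(|k|^2/N).
\]
In particular $p_j/\rho$ is a symbol. If $C_0$ is large, the hypothesis forces $|k|/N$ to be so small that the coordinates of $D\Phi^{-1}k-l$ lie in $[-3N/4,3N/4]$. It also makes the first term dominate the remainder. So $\sum_j|p_j|^2\ge c'\rho^2$ on a fixed neighbourhood of $O$.

The trace is invariant under $t_j$. This gives the summation by parts
\[
\tr\big(B\Op(p_j)X\big)=\tr\big(N(t_j^{-1}B-B)X\big).
\]
Let $\tilde\chi$ be a cutoff supported in that neighbourhood and equal to $1$ near $O$. Put $b_j=\tilde\chi\,a\,\rho\,\bar p_j/\sum_i|p_i|^2$. Then
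\[
\Op(a)=\rho^{-1}\sum_j\Op(b_j)\Op(p_j)+N^{-1}\Op(a''),
\]
where $b_j$ and $a''$ are symbols carried by $O$. Since $\rho\lesssim N$, we obtain $\tr(\Op(a)X)=\rho^{-1}\tr(\Op(a')X)$, with a new symbol $a'$ carried by $O$. Iterating proves the lemma.\qed

\subsection{Proof of Proposition~\ref{p:moyal}}
Let $\cJ w_k=W_k$ for $k\in\IZ_N^{2d}$, and $\cJ w_k=0$ otherwise. From \eqref{e:moyal} and $|\sin t-t|\le|t|^3$ we get
\[
\|D_H\cJ f-\cJ\{H,f\}\|\le CN^{-2}\|f\|_{H^3}.
\]
The terms in which $k$ or $k+l$ leaves $\IZ_N^{2d}$ obey this bound too, because they have $|k|+|l|\gtrsim N$. The linear map and the translation each produce an error $O(N^{-1}\|f\|_{H^1})$. Hence
\[
\|\cU\cJ f-\cJ(f\circ\Phi)\|\le CN^{-2}\|f\|_{H^3}+CN^{-1}\|f\|_{H^1}.
\]
The classical noise $G_\ep$ maps $L^2$ to $H^s$ with norm $O(\ep^{-s})$. Both $\cG\cJ-\cJ G_\ep$ and $(1-\cJ^*\cJ)G_\ep$ are $O((\ep N)^{-1})$. Duhamel's formula therefore bounds $\cT^{n-1}\cG\cJ-\cJ T_\ep^{n-1}G_\ep$ by the right side of the proposition. Since $\|\cT^{n-1}\cG\cJ\|=\|\cT^n\|$ and $\|T_\ep^{n-1}G_\ep\|=\|T_\ep^n\|$, the result follows.\qed

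\end{document}
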